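\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{con}[thm]{Conjecture}
\newcommand{\inp}[2]{\langle #1,#2\rangle}
\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\nk}[1]{\widetilde{k}_{#1}}

\begin{document}

\title[The Feichtinger conjecture and kernel functions]{A short proof of
the Lata--Paulsen equivalences of the Feichtinger conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Lata and Paulsen
that reduces the Feichtinger conjecture to two statements about kernel
functions on the unit disk. Both reductions are read off from one
contraction and its adjoint. The proof needs no interpolation theorem, no
frame theory and no operator square root. We also show that one of the
two statements can be tested on any Blaschke sequence of distinct points.
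\end{abstract}
\maketitle

\section{Introduction}

We revisit the reduction of the Feichtinger conjecture to reproducing
kernel Hilbert spaces. The conjecture was published in \cite{CCLV} and is
equivalent to the Kadison--Singer problem \cite{CT}. We use it in the
following form.

\begin{con}{\bf Feichtinger Conjecture (FC).}
Each bounded Bessel sequence is a finite disjoint union of Riesz basic
sequences.
\end{con}

Lata and Paulsen \cite{LP} showed that each of two special cases, built
from the Hardy space, implies the whole conjecture. Our aim is to
simplify their proof. We first fix the terminology.

Hilbert spaces are complex, and $\bb N=\{1,2,\dots\}$. For a countable
family of vectors $\{f_i\}_{i\in J}$ and constants $A,B>0$, consider
\[
A\sum|a_i|^2\le\Big\|\sum a_if_i\Big\|^2\le B\sum|a_i|^2.
\]
Here and below, $\{a_i\}$ runs over all finitely supported families of
scalars. We call $A$ a {\bf lower bound} for the family if the first
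inequality holds, and $B$ an {\bf upper bound} if the second holds. A
{\bf Bessel sequence} is a family with an upper bound $B$. By taking
adjoints, this is the same as requiring
$\sum|\inp{x}{f_i}|^2\le B\|x\|^2$ for all $x$. A Bessel sequence is
{\bf bounded} if $\inf_i\|f_i\|>0$, and is a {\bf Riesz basic sequence}
if it has a lower bound. It {\bf satisfies the FC} if its index set has a
finite partition on each part of which it is Riesz basic. Finite families
split into singletons, so we index our sequences by $\bb N$.

Let $H^2$ be the Hardy space of the unit disk $\bb D$. The functions
$k_z(w)=(1-\bar zw)^{-1}$ satisfy $h(z)=\inp{h}{k_z}$ for $h\in H^2$, and
we put $\nk{z}=k_z/\|k_z\|$. A linear subspace $\cl H\subseteq H^2$ with
a Hilbert space norm of its own is {\bf contractively contained} in $H^2$
if that norm dominates the $H^2$ norm. Its {\bf kernel function} at $z$
is the unique $k_z^{\cl H}\in\cl H$ such that
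$h(z)=\inp{h}{k_z^{\cl H}}_{\cl H}$ for all $h\in\cl H$. When it is
nonzero we put $\nk{z}^{\cl H}=k_z^{\cl H}/\|k_z^{\cl H}\|_{\cl H}$.

\begin{thm}[Lata--Paulsen]\label{main}
Each of these statements implies the other two.
\begin{itemize}
\item[(i)] All bounded Bessel sequences in Hilbert spaces satisfy the FC.
\item[(ii)] If $P\in B(H^2)$ is positive, $\{z_i\}\subseteq\bb D$, and
$\{P\nk{z_i}\}$ is a bounded Bessel sequence, then it satisfies the FC.
\item[(iii)] If $\cl H$ is contractively contained in $H^2$,
$\{z_i\}\subseteq\bb D$, and $\{\nk{z_i}^{\cl H}\}$ is a bounded Bessel
sequence in $\cl H$, then it satisfies the FC.
\end{itemize}
This remains true if {\rm (ii)} and {\rm (iii)} are restricted to any one
sequence $\{z_i\}$ for which $\{\nk{z_i}\}$ is Riesz basic in $H^2$. The
sequence $z_i=1-100^{-i}$ has this property, and it satisfies Carleson's
condition {\rm (C)} below.
\end{thm}

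\section{History}

Nothing in this section is used in the proof. The interpolation theorem
of Shapiro and Shields \cite{SS} amounts to saying that $\{\nk{z_i}\}$ is
Riesz basic exactly when
\begin{equation}
\inf_j\prod_{i\ne j}\left|\frac{z_i-z_j}{1-\bar z_iz_j}\right|>0.
\tag{C}
\end{equation}
As recounted in \cite{LP}, Nikolski combined this with a theorem of
McKenna \cite{McK} to obtain the FC for normalized kernel functions in
$H^2$. Baranov and Dyakonov \cite{BD} treated certain model spaces, and
further examples appear in \cite{CFT}. Marcus, Spielman and Srivastava
\cite{MSS} later solved the Kadison--Singer problem, so (i)--(iii) are
now all known to be true. Their equivalence is far more elementary than
that result.

The closest earlier work is \cite{LP} itself, which contains the only
direct proof of the equivalence that we know. There, a Riesz basic
sequence $\{\nk{z_i}\}$ is taken from the theory above. Its analysis
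operator is inverted to produce a positive operator $R$ with
$\inp{R\nk{z_j}}{\nk{z_i}}=\inp{f_j}{f_i}$. Then $\{R^{1/2}\nk{z_i}\}$
has the same Grammian as $\{f_i\}$, which shows that (ii) implies (i). A
second argument shows that (iii) implies (ii), by computing Grammians in
the range space of a positive operator and comparing them through a
diagonal operator.

We keep Lata and Paulsen's idea of transplanting $\{f_i\}$ onto a Riesz
basic sequence of kernel functions. Indeed, the operator $T^*T$ below is
their $R$. The simplification comes from three observations.
\begin{itemize}
\item The Grammian need not be reproduced. Lower bounds pull back through
a contraction, so (ii) can be applied to $R$ itself, and the square root
disappears.
\item There is no need to pass from (iii) through (ii). The closed span
of the $f_i$, with its given norm, embeds in $H^2$ so that the $f_i$
become multiples of its kernel functions.
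\item One explicit sequence of points suffices, and a geometric series
then replaces the interpolation theory.
\end{itemize}

The tools are standard. Sequences tending exponentially to the circle are
classical examples in interpolation \cite{Hay,New}. We treat ours by
diagonal dominance, which was applied to the FC in \cite{Gro,Gav}.
Transporting a norm to the range of an operator is the usual source of
contractively contained spaces \cite[Chapter I]{Sa}, and we need only the
immediate case of an injective operator.

\section{Preliminary Results}

One estimate is all the preparation required.

\begin{prop}\label{points}
Let $z_i=1-100^{-i}$. Then $\{\nk{z_i}\}$ is a Riesz basic sequence in
$H^2$, and $\{z_i\}$ satisfies {\rm (C)}.
\end{prop}

\begin{proof}
Put $g_{ij}=\inp{\nk{z_i}}{\nk{z_j}}$. We have
$1-z_i^2\le2\cdot100^{-i}$ and $1-z_iz_j\ge100^{-i}$. So for $i<j$,
\[
0<g_{ij}=g_{ji}=\frac{\sqrt{(1-z_i^2)(1-z_j^2)}}{1-z_iz_j}
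\le2\cdot10^{\,i-j}.
\]
Hence $\sum_{i:\,i\ne j}g_{ij}\le4\sum_{m\ge1}10^{-m}=4/9$ for every $j$,
and
\[
\bigg|\,\Big\|\sum a_i\nk{z_i}\Big\|^2-\sum|a_i|^2\bigg|
\le\sum_{i\ne j}g_{ij}\,\frac{|a_i|^2+|a_j|^2}{2}
\le\frac49\sum|a_i|^2.
\]
This gives the bounds $5/9$ and $13/9$. The $i$th factor in (C) equals
$(1-g_{ij}^2)^{1/2}\ge1-g_{ij}$, so the product is at least
$1-\sum_{i:\,i\ne j}g_{ij}\ge5/9$.
\end{proof}

\section{Proof Of The Main Theorem}

Both reductions use the following operator.

\begin{prop}\label{T}
Suppose that $c>0$ is a lower bound for $\{\nk{z_i}\}$ and an upper bound
for $\{f_i\}$. Let $\cl K$ be the closed span of the $f_i$. Then there is
a contraction $T:H^2\to\cl K$ with $T\nk{z_i}=f_i$ for all $i$.
\end{prop}

\begin{proof}
Since
$\|\sum a_if_i\|^2\le c\sum|a_i|^2\le\|\sum a_i\nk{z_i}\|^2$,
the map $\sum a_i\nk{z_i}\mapsto\sum a_if_i$ is well defined and
contractive. Extend it by continuity to the closed span of the
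$\nk{z_i}$, and by zero on the orthogonal complement.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Statements (ii) and (iii) are special cases of (i). For the converses,
fix any $\{z_i\}$ such that $\{\nk{z_i}\}$ has a lower bound $c$, for
instance the sequence of Proposition~\ref{points}. We shall use (ii) and
(iii) for this sequence only.

Let $\{f_i\}$ be a bounded Bessel sequence. After multiplying all the
$f_i$ by one positive constant, we may assume that $c$ is an upper bound.
Take $T:H^2\to\cl K$ from Proposition~\ref{T}. Then
$\delta\le\|f_i\|\le1$ for some $\delta>0$ and all $i$.

\smallskip
\emph{{\rm (ii)} implies {\rm (i)}.}
Let $P=T^*T$. This operator is positive and $P\nk{z_i}=T^*f_i$, so
\[
\Big\|\sum a_iP\nk{z_i}\Big\|\le\Big\|\sum a_if_i\Big\|,
\qquad
\|P\nk{z_i}\|\ge\inp{P\nk{z_i}}{\nk{z_i}}=\|f_i\|^2\ge\delta^2.
\]
Thus $\{P\nk{z_i}\}$ is a bounded Bessel sequence. By (ii), it has a
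lower bound on each part of some finite partition of $\bb N$. By the
first inequality, $\{f_i\}$ has the same lower bounds on the same parts.
So $\{f_i\}$ satisfies the FC.

\smallskip
\emph{{\rm (iii)} implies {\rm (i)}.}
The range of $T$ is dense in $\cl K$, so $T^*$ is injective. Give
$\cl H=T^*\cl K$ the norm $\|T^*x\|_{\cl H}=\|x\|$. Then
$T^*:\cl K\to\cl H$ is unitary, and $\cl H$ is contractively contained in
$H^2$ because $\|T^*x\|_{H^2}\le\|x\|$. For $x\in\cl K$ and $z\in\bb D$,
\[
(T^*x)(z)=\inp{T^*x}{k_z}_{H^2}=\inp{x}{Tk_z}_{\cl K}
=\inp{T^*x}{T^*Tk_z}_{\cl H}.
\]
Hence $k_z^{\cl H}=T^*Tk_z$. Since $Tk_{z_i}$ is a positive multiple of
$f_i$, we get
\begin{equation}\label{kernel}
\nk{z_i}^{\cl H}=T^*\big(f_i/\|f_i\|\big).
\end{equation}
The unit vectors $f_i/\|f_i\|$ have upper bound $c/\delta^2$. As
$T^*:\cl K\to\cl H$ is unitary, \eqref{kernel} and (iii) show that they
satisfy the FC. If they have lower bound $A$ on one part of the
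partition, then $\{f_i\}$ has lower bound $A\delta^2$ on that part. So
$\{f_i\}$ satisfies the FC.
\end{proof}

\section{Analysis Of The Equivalences}

The proof is now complete. Because it does not route (iii) through (ii),
it also gives more freedom in the choice of points. To see this we use
two classical facts \cite[Chapter 2]{Du}. The zeros of a nonzero function
in $H^2$ satisfy the Blaschke condition $\sum(1-|z_i|)<\infty$.
Conversely, every sequence satisfying this condition is the exact zero
set of a Blaschke product, which has norm one in $H^2$.

\begin{prop}
A sequence $\{z_i\}$ of distinct points of $\bb D$ satisfies the Blaschke
condition if and only if it has the following property. For every
sequence $\{f_i\}$ of unit vectors, with closed span $\cl K$, there are a
space $\cl H$ contractively contained in $H^2$ and a unitary
$\cl K\to\cl H$ that sends each $f_i$ to $\nk{z_i}^{\cl H}$.
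\end{prop}

\begin{proof}
Assume the Blaschke condition. Let $b_i$ be the Blaschke product with
zeros $\{z_j:j\ne i\}$ and with $b_i(z_i)>0$. Then
$Th=\sum_i2^{-i}\inp{h}{b_i}f_i$ defines a contraction $H^2\to\cl K$, and
$Tk_{z_i}=2^{-i}b_i(z_i)f_i$ is a positive multiple of $f_i$. These are
the only properties of $T$ used to construct $\cl H$ and
prove~\eqref{kernel}.

For the converse, take the $f_i$ orthonormal. Then $\nk{z_1}^{\cl H}$ is
a nonzero function in $H^2$ that vanishes at $z_2,z_3,\dots$.
\end{proof}

In summary, each of the following already implies the FC:
\begin{itemize}
\item statement (ii) for any one sequence $\{z_i\}$ such that
$\{\nk{z_i}\}$ is Riesz basic;
\item statement (iii) for any one Blaschke sequence of distinct points.
\end{itemize}

\end{document}
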